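\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}
\title{Realisable classes of equivariant Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let a finite group $G$ act tamely on a regular projective scheme $X$ over $\Z$. The obstruction to a normal integral basis for $\cO_X$ is a class in $\Cl(\Z[G])$; for rings of integers it has order at most $2$, by Taylor's theorem. We prove that, for every finite group $G$, every class occurs once the dimension of $X$ is large, and that this dimension cannot be bounded independently of $G$. The classes induced from cyclic subgroups already occur on arithmetic threefolds. For $G$ of odd prime order $l$, the classes of arithmetic surfaces are exactly the ideal classes of the maximal real subfield of $\Q(\zeta_l)$. The proofs combine an arithmetic Bertini argument with the theory of modular units.

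\bigskip
\noindent{\bf\Large Introduction}
\bigskip

The ring of integers of a tame Galois extension of number fields with group $G$ defines a class in the locally free class group $\Cl(\Z[G])$. This group is usually large, but very little of it is reached in this way. By Taylor's proof of the Fr\"ohlich conjecture [T1] the class is given by root numbers. It therefore has order at most $2$, and it vanishes if $G$ is abelian or of odd order.

Suppose now that $G$ acts tamely on a scheme $X$ which is projective and flat over $\Z$. Chinburg [C] attached to each coherent $G$-sheaf $\mathcal F$ on $X$ an Euler characteristic $\chi^P(\mathcal F)$ in $\Cl(\Z[G])$. It vanishes precisely when ${\bf R}\Gamma(X,\mathcal F)$ is represented by a bounded complex of finitely generated free $\Z[G]$-modules, in which case one says that $\mathcal F$ has a normal integral basis (NIB). For the de Rham complex, Taylor's theorem was extended to this setting in [CEPT].

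The structure sheaf, which is the most direct analogue of the ring of integers, has proved harder to understand. For unramified covers Pappas established strong vanishing theorems and found a link with Vandiver's conjecture ([P1], [P2], [P3]). For ramified covers there are the Riemann--Roch formulas of [CPT1], [CPT2] and [P3]. Chinburg, Pappas and Taylor showed in [CPT1] that $\chi^P(\cO_X)$ can be non-trivial for modular curves, and that the Birch and Swinnerton-Dyer conjecture relates it to Mordell--Weil and Tate--Shafarevich groups. Cassou-Nogu\`es and Taylor [CNT] used resolvent divisors to compare it with the classes of the canonical sheaf and its square root. For modular covers of prime degree $l$ they proved that it is killed by $2l$ when the real cyclotomic class number $h_l^+$ is $1$, and they gave a non-trivial example with $l=401$.

These works calculate the class of a given cover. They leave open the question of what survives of Taylor's theorem:

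\medskip
\noindent{\it Which elements of $\Cl(\Z[G])$ have the form $\chi^P(\cO_X)$ with $X$ regular?}
\medskip

\noindent This is a geometric counterpart of the problem of realisable classes for relative extensions of number fields ([Mc], [AM]). We show that, for every finite group, the answer is: all of them. We also study how the classes appear as the dimension grows. For $G$ of odd prime order $l$ the picture is complete. Schemes of absolute dimension $1$ give one class, those of dimension $2$ give exactly $h_l^+$ classes, and those of any larger dimension give all $h_l$ classes.

Our method is to construct covers whose class can be read off directly, so that no Riemann--Roch denominators occur. We take $X$ to be a resolution of a hypersurface in a scheme of one more dimension, which has been blown up in a few of its fibres. In small dimension the resulting classes are sums over the lattice points of simplices, and we control the group which they generate by means of modular units.

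The results are stated in Section 1. Section 2 contains the hypersurface construction, and in Section 3 we build the ambient schemes to which it is applied. The theorem for arbitrary classes is proved in Section 4. Section 5 treats the lattice point sums, which are used in Section 6 to construct surfaces and threefolds. In Section 7 we bound the classes of surfaces from above, and we finish with some examples.

\section{Notation and main results}

Let $G$ be a finite group of order $n>1$. By an {\it arithmetic variety} we mean a regular scheme, projective and flat over $\Z$, whose generic fibre is geometrically connected. An action is {\it free} if its inertia groups are trivial. As in [CPT1], an action of $G$ is {\it domestic} if it is free above the primes dividing $n$. Such an action is tame, and by properness it is free outside a finite set $\Sigma$ of primes not dividing $n$. For $d\geq1$ we let
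$$\cR_d(G)\subset \Cl(\Z[G])$$
be the set of classes $\chi^P(\cO_X)$, where $X$ runs over the arithmetic varieties of relative dimension $d$ with a domestic action of $G$. Taking the product with $\PP^1$ shows that $\cR_d(G)\subset\cR_{d+1}(G)$.

A finite $G$-module $U$ of order prime to $n$ has finite projective dimension, and so has a class $[U]\in\Cl(\Z[G])$. By Swan's theorem [Sw] every class has this form. We write $x\mapsto\bar x$ for the involution given, in the Hom-description of [F], by complex conjugation of characters. It sends $[U]$ to the class of the contragredient of $U$. We let $\Cl^{\rm cyc}(\Z[G])$ be the subgroup generated by the classes induced from cyclic subgroups. By Artin induction it contains every class of order prime to $n$ (see [Sw]).

\begin{thm}\label{A}
i) For every finite group $G$ we have
$$\cR_d(G)=\Cl(\Z[G])$$
for all sufficiently large $d$.

\noindent ii) There is no $d$ for which this equality holds for all $G$. Indeed, for fixed $d$ it fails for $G=(\Z/2\Z)^r$ as soon as $r$ is large.
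\end{thm}

\begin{thm}\label{B}
Let $G$ be a finite group and let $x\in\Cl^{\rm cyc}(\Z[G])$. Then
$$x+\bar x\in\cR_1(G)\qquad\mbox{and}\qquad x\in\cR_2(G).$$
In particular $\cR_2(G)=\Cl(\Z[G])$ whenever $G$ is cyclic.
\end{thm}

The next result shows that the symmetry in the case $d=1$ is unavoidable. Let $\mathfrak M$ be a maximal order of $\Q[G]$ containing $\Z[G]$, so that $\Cl(\mathfrak M)$ is a quotient of $\Cl(\Z[G])$.

\begin{thm}\label{C}
i) If $G$ is cyclic of odd order, the image of $\cR_1(G)$ in $\Cl(\mathfrak M)$ is $\{x+\bar x:\ x\in\Cl(\mathfrak M)\}$.

\noindent ii) For every $G$, the image of $\cR_1(G)$ in $\Cl(\mathfrak M)\otimes\Z[1/2n]$ is the subgroup of elements $x$ with $\bar x=x$.
\end{thm}

\begin{cor}\label{D}
Let $G$ have odd prime order $l$, and identify $\Cl(\Z[G])$ with the class group of $\Q(\zeta_l)$. Then $\cR_1(G)$ is the class group of the maximal real subfield, and $\cR_d(G)$ is the whole class group for $d\geq2$. Thus $\cO_X$ has a NIB for all tame actions of $G$ on arithmetic surfaces if and only if $h_l^+=1$, and for all tame actions on arithmetic threefolds if and only if $l\leq19$.
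\end{cor}

\noindent{\bf Remarks.}

\noindent{\bf 1.} In [CNT] the quotient $X/G$ is also assumed to be regular. We do not impose this condition, and the quotients of the schemes that we construct are in general only normal.

\noindent{\bf 2.} For a general group we do not determine the least $d$ in Theorem \ref{A}. Nor do we determine $\cR_1(G)$ itself when $n$ is composite.

\section{Hypersurface sections}

All our examples come from the following result.

\begin{prop}\label{hyp}
Let $Z$ be an arithmetic variety of relative dimension $d+1\geq2$ with a domestic action of $G$. Let $\cM$ be an invertible $G$-sheaf on $Z$ such that the inertia group of each point acts trivially on the fibre of $\cM$ at that point. Then $\chi^P(\cO_Z)-\chi^P(\cM)$ belongs to $\cR_d(G)$.
\end{prop}

Poonen's Bertini theorem for regular schemes over $\Z$ ([Po], Section 5) is conditional on the $abc$ conjecture. We avoid it by allowing ordinary double points at large primes. We shall use two known results.

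\medskip
\noindent{\bf (P)} ([Po], Theorems 1.2 and 1.3.) Suppose we are given finitely many disjoint smooth locally closed subschemes of $\PP^r_{\F_q}$, and a finite subscheme $S$. For every large $j$ there is a form of degree $j$ which has a prescribed restriction to $S$ and which is transversal, away from $S$, to each of the given subschemes.

\medskip
\noindent{\bf (E)} ([E].) Let $\Xi\subset{\bf A}^N_\Z$ be closed, with generic fibre of codimension at least $2$. The upper density of the points of $\Z^N$ which reduce into $\Xi$ modulo some prime $q>q_1$ tends to $0$ as $q_1\to\infty$.

\medskip
We also need a statement which is uniform in $q$. Estimates of this kind for regular schemes are proved in [Wa]; we give a short proof of what we require.

\begin{lemma}\label{unif}
Let $Y\subset\PP^r_\Z$ be closed, with smooth generic fibre of pure dimension $D\geq1$. If the prime $q$ and the integer $j$ both exceed a constant depending only on $Y$, then there is a form $f$ of degree $j$ over $\Z_q$ which vanishes on no component of $Y_{\F_q}$, and which lies in $\m_{Y,y}^2$ for no closed point $y$ above $q$.
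\end{lemma}

\begin{proof}
By spreading out a flag of smooth linear sections of $Y_\Q$ we obtain, for large $q$, regular schemes
$$V_0\subset\dots\subset V_D=Y_{\F_q}\subset V_{D+1}=Y_{\Z_q},\qquad\dim V_i=i.$$
Here $V_i$ is cut out in $V_{i+1}$ by $\ell_i$, which is a linear form if $i<D$ and is $q$ if $i=D$. We write $C$ for constants independent of $q$ and $j$. Choose $f$ at random. For $0\leq i\leq D$ let $A_i$ be the event that $f\in\m^2_{V_{i+1},y}$ for some closed point $y$ of $V_i$, and let $A_{-1}$ be empty.

In a quotient of a local ring of $Y$ of length $\lambda$ over $\Z_q$, the forms of degree $j$ have image of length at least $\min(j+1,\lambda)$. Indeed the images of the polynomials of degree at most $j$ in affine coordinates increase strictly with $j$ until they fill the quotient. So a point of degree $\delta\leq j/(i+2)$ causes $A_i$ with probability $q^{-(i+2)\delta}$. Since $V_i$ has at most $Cq^{i\delta}$ points of degree $\delta$, these points contribute at most $Cq^{-2}$.

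Suppose that $A_{i-1}$ does not occur. The singular locus $S$ of the section of $V_i$ by $f$ is then finite, since for $i>0$ it misses the hyperplane section $V_{i-1}$. It is defined in $V_i$ by forms of degree at most $j+C$, so it has at most $Cj^i$ points by B\'ezout's theorem. Replace $f$ by $f+\ell_ig$ with $g$ random. This changes neither the distribution of $f$ nor its restriction to $V_i$. Only a point $y\in S$ can cause $A_i$, and it does so for just one value of $g(y)$. If $\deg y>j/(i+2)$, this has probability at most $q^{-j/(i+2)}$.

The probability that some $A_i$ occurs is therefore at most $C(q^{-2}+j^D2^{-j/(D+2)})$, which is less than $1$ for large $q$ and $j$. The failure of $A_{D-1}$ and of $A_D$ gives the two assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
Let $\pi:Z\to Y=Z/G$ be the quotient. As the action is tame, the hypothesis means that $\cM=\pi^*M$ for an invertible sheaf $M$ on $Y$. For an invertible sheaf $H$ on $Y$ the class $1-[H]$ is nilpotent in $K_0(Y)$. Hence $k\mapsto\chi^P(\pi^*(M\otimes H^k))$ is a polynomial function with values in a finite group, and so it is periodic. We can therefore find a very ample sheaf $L$ with $\chi^P(\pi^*L^{-1})=\chi^P(\cM)$. For the same reason there are arbitrarily large $j$ with
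\begin{equation}\label{period}
\chi^P(\pi^*L^{-j})=\chi^P(\cM).
\end{equation}
Embed $Y$ in $\PP^r_\Z$ by $L$. For a form $f$ of degree $j$ let $X_f\subset Z$ be the zero scheme of $\pi^*f$. Say that $f$ is {\it good at} $q$ if $X_f$ is a regular divisor, flat over $\Z$, along the fibre at $q$. This depends only on $f$ modulo $q^2$.

Let $T$ be a finite set of primes containing $2$, outside which $Y$ is smooth, $\pi$ is \'etale and Lemma \ref{unif} applies. Let $q\in T$. The residue extensions of $\pi$ are separable, by tameness. So we can partition $Y_{\F_q}$ into smooth strata $V$ for which $\pi^{-1}(V)_{\rm red}\to V$ is \'etale. If $f$ is transversal to all the strata, then $\pi^*f$ is in the square of no maximal ideal above $q$, and $f$ is good at $q$. By (P) and Lemma \ref{unif} we may now fix $j\geq2$ satisfying (\ref{period}) such that, for every prime $q$, some form of degree $j$ is good at $q$.

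Over $\Z[1/T]$, let $\Xi$ be the locus of forms whose section of the corresponding fibre of $Y$ has a singular point with degenerate Hessian. It is closed, by properness. Forms of degree $j$ separate $2$-jets, so such a singularity at a given point imposes $d+3$ conditions. Hence $\Xi$ has codimension at least $2$, and the proportion of forms modulo $q$ which lie in $\Xi$ is $O(q^{-2})$. Fix a large $q_0>\max T$. The integral forms which are good at all $q\leq q_0$, and avoid $\Xi$ modulo all $q$ with $q_0<q\leq q_1$, have density bounded below by a positive constant independent of $q_1$. By (E) there is a form $f$ which is good at all $q\leq q_0$ and avoids $\Xi$ modulo all $q>q_0$.

The scheme $X_f$ is flat over $\Z$. Its generic fibre is smooth, because $f$ is good at $2$. This fibre is geometrically connected, being an ample divisor in a variety of dimension at least $2$. By (\ref{period}),
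$$\chi^P(\cO_{X_f})=\chi^P(\cO_Z)-\chi^P(\cM).$$
There are finitely many non-regular points on $X_f$, all above primes $q>q_0$. By the Morse lemma each has, after an unramified extension, a formal equation $x_1^2+\dots+x_{d+1}^2=b$, with $b$ a non-zero constant divisible by $q^2$. Blowing up the point leaves at most one non-regular point, with $b/q^2$ in place of $b$. Repeatedly blowing up all non-regular points thus gives an equivariant resolution $\rho:X\to X_f$.

The cone of $\cO_{X_f}\to{\bf R}\rho_*\cO_X$ has cohomology of finite length, supported where $\pi$ is \'etale. Such $G$-sheaves are successive extensions of sheaves $\pi^*k(y)$. These are free $\F_q[G]$-modules by the normal basis theorem, and so have trivial class. Hence $\chi^P(\cO_X)=\chi^P(\cO_{X_f})$.
\end{proof}

\section{Covers with prescribed inertia}

\subsection{Toric modifications}

Let $z$ be a closed point, of residue characteristic $p$, on an arithmetic variety with a domestic action. Suppose that its inertia group $I$ is abelian and that the characters of $I$ take values in $k(z)$. Let $\Lambda$ be the ring of Witt vectors of $k(z)$. The completed local ring has regular parameters $x_1,\dots,x_m$ which are eigenvectors for $I$. Expressing $p$ in these parameters and averaging over $I$, we obtain
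\begin{equation}\label{cohen}
\widehat\cO_z=\Lambda[[x_1,\dots,x_m]]/(\theta),\qquad\theta\equiv p\ \bmod(x_1,\dots,x_m),
\end{equation}
with $\theta$ invariant under $I$. This lets us use toric geometry, from which we need two facts.

\medskip
\noindent{\bf (K)} ([K], Sections 3, 4, 9 and 10; [N].) A log regular scheme is normal. A projective subdivision of its fan defines a projective birational morphism from a log regular scheme. This morphism is an isomorphism off the boundary, and its source is regular along the strata of regular cones. Normalised blow-ups of monomial ideals arise in this way.

\medskip
\noindent{\bf (V)} (Demazure vanishing; [CLS], Theorem 9.2.3, whose proof applies over any ring.) On a toric scheme whose fan has convex support, an invertible sheaf generated by monomial global sections has no higher cohomology.

\subsection{Curves}

The following lemma is a form of the Godeaux--Serre construction [Se].

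\begin{lemma}\label{curve}
Let $\Gamma$ be a finite group and $T$ a non-empty finite set of primes. Let $L_i/F_i$ be finitely many Galois extensions of $p_i$-adic fields, with $p_i\notin T$, whose groups are embedded in $\Gamma$. There is an arithmetic variety $B$ of relative dimension $1$ with an action of $\Gamma$ such that:

\noindent i) above $T$, the scheme $B$ is smooth and the action is free;

\noindent ii) for $p\in T$ and $\gamma\in\Gamma$ there is $b\in B(\overline\F_p)$ with ${\rm Frob}_p(b)=\gamma b$;

\noindent iii) for each $i$, the curve $(B/\Gamma)_{\Q_{p_i}}$ has infinitely many closed points with residue field $F_i$ whose fibre in $B$ is the $\Gamma$-torsor induced from $L_i/F_i$.
\end{lemma}

\begin{proof}
Take $r\geq3$ with $2^r>|\Gamma|^2$. Let $P$ be the projective space of $\Z[\Gamma]^r$, and fix a projective embedding of $Q=P/\Gamma$. In each geometric fibre of $P$ the non-free locus is a union of at most $|\Gamma|^2$ linear subspaces of codimension at least $r$. The image $Q^0$ of the free locus is smooth over $\Z$.

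By Hilbert's Theorem 90, the twist of $P$ by a $\Gamma$-torsor over a field is a projective space. By the choice of $r$ it has a rational point in the free locus, even if the field is finite. So every such torsor is the fibre of $P$ over a rational point of $Q^0$. We mark such a point for each pair $(p,\gamma)$ and for each $i$.

We now cut $Q$ by $\dim Q_\Q-1$ forms of successively large degrees. For $p\in T$ we use (P) to choose the forms over $\F_p$. We require that each one passes through the marked points, is transversal to the preceding intersection inside $Q^0$, and contains no component of the part of that intersection outside $Q^0$. The result is a smooth projective curve in $Q^0_{\F_p}$. For $p=p_i$ we choose forms of the same degrees over $\Z_p$, requiring only that they meet transversally at the marked points of $Q^0_{\Q_p}$. Finally we choose forms over $\Z$ which are close to all these local choices.

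Let $B_0$ be the inverse image of their intersection in $P$. It is a smooth relative curve with free action above $T$, and it satisfies $ii)$. Its generic fibre is smooth, and is geometrically connected because it is a complete intersection in $P_\Q$. By Krasner's lemma the isomorphism class of the fibre is locally constant on $Q^0(F_i)$. By the implicit function theorem, $(B_0/\Gamma)(F_i)$ therefore contains a disc of points with the required fibre. The points defined over proper subfields of $F_i$ containing $\Q_{p_i}$ are nowhere dense in this disc, which gives $iii)$. We take $B$ to be the resolution, by successive normalisations and blow-ups of singular points [L2], of the closure of the generic fibre of $B_0$.
\end{proof}

\subsection{Fixed points}

The inertia groups of a tame extension of number fields are cyclic. In higher dimension every finite group occurs, even at a rational point.

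\begin{prop}\label{fixed}
Let $\Sigma$ be a non-empty finite set of primes not dividing $n$. There is an arithmetic variety $Z_0$ with an action of $G$, free outside $\Sigma$, such that $G$ fixes a point of $Z_0(\F_p)$ for each $p\in\Sigma$.
\end{prop}

\begin{proof}
{\it Step 1: an elliptic curve.} We use Theorem 1.3 of [MB] in the following form. Let $U$ be separated, of finite type, flat and surjective over $\Z[1/\Sigma]$, with smooth geometrically irreducible generic fibre. For $p\in\Sigma$ let $L_p/\Q_p$ be finite Galois, and let $\Omega_p\subset U(L_p)$ be non-empty, open and Galois stable. Then for some number field $K$ there is a point of $U(\cO_K[1/\Sigma])$ all of whose $p$-adic conjugates lie in $\Omega_p$, for each $p\in\Sigma$.

Consider the moduli scheme of elliptic curves with a section $t$ which is killed by $n^2$ and has order $n^2$ in each geometric fibre. Let $U$ be the closure of its generic fibre $Y_1(n^2)$. Canonical lifts of ordinary curves show that $U$ is surjective over $\Z[1/\Sigma]$. Take $L_p=\Q_p(\zeta_{n^2})$. Let $\Omega_p$ consist of the curves with split multiplicative reduction for which $t$ meets the identity component. It contains the Tate curves with $t=\zeta_{n^2}$.

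We obtain a curve over a number field $K$; let $\mathcal C$ be its minimal regular model. After enlarging $K$, we may suppose that $K/\Q$ is Galois, with group $\Gamma$, and that the fibres of $\mathcal C$ above $\Sigma$ are polygons with at least three sides. Outside $\Sigma$ the model is smooth and $\langle t\rangle$ acts freely by translation. Above $\Sigma$ this action preserves each component, and so fixes each node. In each of these fibres we mark a node on the identity component.

\medskip
{\it Step 2: a product.} Embed each subgroup $H\subset G$ of prime order in $\langle t\rangle$, and form the products over $\cO_K$
$$A_0=\prod_H{\rm Map}_H(G,\mathcal C),\qquad A=\prod_{\gamma\in\Gamma}\gamma^*A_0.$$
Here $G$ acts on ${\rm Map}_H(G,\mathcal C)\simeq\mathcal C^{[G:H]}$ by permuting and translating the factors. The group $G\times\Gamma$ acts on $A$, with $\Gamma$ acting semilinearly. For each $H$ there is an $H$-equivariant projection $A\to\mathcal C$, so $G$ acts freely outside $\Sigma$. For each prime $\p$ of $K$ above $\Sigma$ the marked nodes give a point $a_\p\in A(k(\p))$. These points are fixed by $G$ and permuted by $\Gamma$.

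The scheme $A$ is a product of, say, $m$ semistable curves. It is therefore log regular, with the fibres above $\Sigma$ as boundary. Near $a_\p$ it has equations $x_iy_i=\varpi$ $(1\leq i\leq m)$, where $\varpi$ is a uniformiser at $\p$ and $x_i=0$ is the identity component of the $i$-th factor. The corresponding cone is the cone over $[0,1]^m$.

Let $D$ be the sum of the pullbacks of the identity components of all the singular fibres of all the factors. Form the normalised blow-up of the invariant ideal $\cO_A(-D)+(\prod\p)\cO_A$. Near $a_\p$ this ideal is $(x_1\cdots x_m,\varpi)$, so the cube is cut along the hyperplane where the coordinates have sum $1$. The cone $\sigma_\p$ over the corner simplex is regular. Its stratum is a point $a'_\p$ with residue field $k(\p)$, near which the equation is $x_0x_1\cdots x_m=\varpi$. It is the only point above $a_\p$ at which $\varpi/x_1\cdots x_m$ vanishes. So the $a'_\p$ are again fixed by $G$ and permuted by $\Gamma$.

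\medskip
{\it Step 3: a resolution.} We resolve the fan equivariantly without changing the $\sigma_\p$, by a relative version of the method of [AW]. Call a ray {\it new} if it is not a face of any $\sigma_\p$. First subdivide at its barycentre each cone which is not a face of any $\sigma_\p$, in order of decreasing dimension. The fan is now simplicial, and the new rays of any one cone lie in distinct orbits of $G\times\Gamma$.

If the fan is not regular, take a cone of largest multiplicity, and a primitive lattice vector $v$ whose coordinates in the generators of that cone lie in $[0,1)$. Suppose that $v$ and a translate $gv$ lie in a common cone. Then $g$ fixes each new ray which occurs in $v$. So $gv-v$ is a lattice vector whose coordinates lie in $(-1,1)$ and involve only rays of a regular cone $\sigma_\p$. Hence $gv=v$. We can therefore make the star subdivisions at all points of the orbit of $v$ simultaneously. This preserves the $\sigma_\p$ and the condition on new rays, and it replaces each maximal cone meeting the orbit by cones of smaller multiplicity. The process terminates. By (K) we obtain a regular projective $G\times\Gamma$-scheme $\tilde A$, equal to $A$ outside $\Sigma$, which contains the points $a'_\p$.

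\medskip
{\it Step 4: descent to $\Z$.} Apply Lemma \ref{curve} to $\Gamma$, with $T$ the union of $\Sigma$ and the set of primes ramified in $K$. Put
$$Z_0=(B\times_\Z\tilde A)/\Gamma.$$
Above $T$ the first factor is smooth over $\Z$ with free $\Gamma$-action. Outside $T$ the same is true of the second factor. Hence $Z_0$ is regular. Its generic fibre is geometrically connected, since $\Gamma$ permutes the geometric components of $\tilde A_\Q$ transitively.

If $g\in G$ fixes the image of a geometric point $(b,a)$, then $(b,ga)=(\gamma b,\gamma a)$ for some $\gamma$. This $\gamma$ fixes both $b$ and the image of $a$ in $\Spec(\cO_K)$, so $\gamma=1$ and $ga=a$. Thus $G$ acts freely outside $\Sigma$. Finally, a geometric point $a$ over $a'_\p$ satisfies ${\rm Frob}_p(a)=\gamma a$ for some $\gamma$ in the decomposition group of $\p$. With $b$ as in Lemma \ref{curve} $ii)$, the image of $(b,a)$ is an $\F_p$-point fixed by $G$.
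\end{proof}

\section{Euler characteristics in large dimension}

\subsection{Proof of Theorem \ref{A} i)}

Let $N$ be an even multiple of both $n$ and $|\Cl(\Z[G])|$. For $p\nmid n$ we write $U\equiv U'$ for congruence modulo $N\cdot K_0(\F_p[G])$. Congruent elements have the same class in $\Cl(\Z[G])$ and the same determinant character.

\begin{lemma}\label{grass}
Let $U\in K_0(\F_p[G])$. There is a smooth projective $G$-scheme $W$ over $\Z$, with ${\bf R}\Gamma(W,\cO_W)=\Z$, and a fixed point $w\in W(\F_p)$ at which the tangent space of $W_{\F_p}$ is congruent to $U$.
\end{lemma}

\begin{proof}
We may suppose that $U$ is a submodule of $\F_p[G]^r$. It defines a fixed $\F_p$-point of a Grassmannian ${\rm Gr}$ of $\Z[G]^r$. Let $\mathcal U$ be the tautological subbundle, and let $W$ be the product of ${\rm Gr}^{N-1}$ with the bundle of lines in $\mathcal U\oplus\cO$. At the point given by $U$ and the line $\cO$, the tangent space is the sum of $U$ and $N$ copies of the tangent space of ${\rm Gr}$.
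\end{proof}

Consider finitely many primes $p_i\nmid n$, not necessarily distinct, and elements $U_i\in K_0(\F_{p_i}[G])$, for $1\leq i\leq s$. Let $Z_0$ be given by Proposition \ref{fixed} for this set of primes, with fixed points $z_i\in Z_0(\F_{p_i})$. Let $T_i$ be the dual of $\m_{z_i}/\m_{z_i}^2$. Apply Lemma \ref{grass} to $U_i-T_i$ to obtain $(W_i,w_i)$. Choose distinct closed points $y_i\in\PP^{Ns}(\F_{p_i})$, and let $G$ act trivially on $\PP^{Ns}$. Then
$$Z_0\times W_1\times\dots\times W_s\times\PP^{Ns}$$
is an arithmetic variety with a domestic action. Let $C_i$ be the subscheme on which the coordinates in $Z_0$, $W_i$ and $\PP^{Ns}$ are $z_i$, $w_i$ and $y_i$. The $C_i$ are regular, disjoint and $G$-stable, and ${\bf R}\Gamma(C_i,\cO)=\F_{p_i}$. The normal bundle of $C_i$ is $V_i\otimes\cO_{C_i}$ for a representation $V_i\equiv U_i$. Put $c_i=\dim V_i$.

Let $Z$ be the blow-up of the union of the $C_i$. Its exceptional divisors are $E_i=C_i\times\PP(V_i)$, where $\PP(V_i)$ is the space of lines in $V_i$, and $\cO(E_i)$ restricts to $\cO(-1)$ on $E_i$. For $0<k<c_i$ the sheaf $\cO(-k)$ has no cohomology. For $k=c_i$ and $k=c_i+1$ its only cohomology is in degree $c_i-1$, where it is $\det V_i$ and $V_i\otimes\det V_i$ respectively. So if $\cM=\cO_Z(\sum m_iE_i)$, the contribution of $E_i$ to $\chi^P(\cO_Z)-\chi^P(\cM)$ is
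$$(-1)^{c_i}[\det V_i]\ \mbox{ if }m_i=c_i,\qquad(-1)^{c_i}[(1+V_i)\otimes\det V_i]\ \mbox{ if }m_i=c_i+1.$$
We use two choices.

\smallskip
\noindent (a) Take $U_i=0$ and $m_i=c_i$. The contribution is the class $[1]$ of the trivial representation $\F_{p_i}$.

\smallskip
\noindent (b) Let $U$ have dimension $0$ and determinant $\delta$. Take $U_i=U\otimes\delta^{-1}-1$ and $m_i=c_i+1$. Then $c_i\equiv-1$ modulo $N$ and $\det V_i=\delta$, so the contribution is $-[U]$.

\smallskip
In both cases $N$ divides $m_i$. Hence $\cM$ is an $n$-th power, and Proposition \ref{hyp} applies to it. An $\F_p[G]$-module $U'$ of dimension $a$ can be written as $a\cdot1-U$ with $\dim U=0$. So $[U']$ is the sum of $a$ contributions of type (a) and one of type (b). Every class is a sum of such classes $[U']$, and therefore lies in some $\cR_d(G)$. The result follows, since $\Cl(\Z[G])$ is finite and the sets $\cR_d(G)$ increase with $d$. \qed

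\subsection{Proof of Theorem \ref{A} ii)}

Let $G=(\Z/2\Z)^r$ with $r\geq3$. The Swan subgroup of $\Cl(\Z[G])$ is cyclic of order $2^{r-2}$ by [T2]. So it is enough to bound the order of the elements of $\cR_d(G)$ in terms of $d$ alone.

Let $X$ have relative dimension $d$, with quotient $\pi:X\to Y$, and put $\cE=\pi_*\cO_X$. Each inertia group acts faithfully on a cotangent space of dimension at most $d+1$, so its order divides $2^{d+1}$. Away from $2$ we decompose $\cE=\oplus\,\cE_\varphi$ according to the characters of $G$. The square $\cE_\varphi^2$ is an ideal of $\cO_Y$ which is trivial outside $\Sigma$. Let $\rho:Y'\to Y$ be the normalised blow-up of the product of these ideals. Then $\cL_\varphi=\cE_\varphi\cO_{Y'}$ is invertible, and $\cL_\varphi^2=\cO(-D_\varphi)$ for a Cartier divisor $D_\varphi$ above $\Sigma$. Let $\cL$ be the invertible $\cO_{Y'}[G]$-module which is $\cE$ outside $\Sigma$ and $\oplus\,\cL_\varphi$ away from $2$.

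We claim that ${\bf R}\rho_*\cL=\cE$. A section of $\rho_*\cL_\varphi$ has its square in $\cO_Y$, and so lies in $\cE_\varphi$ because $X$ is normal. For the higher direct images we use (\ref{cohen}) and take invariants under inertia. Each $\cE_\varphi$ is then generated by monomials. By (K), $Y'$ is locally the hypersurface $\theta=0$ in a toric modification, and $\cL_\varphi$ is the restriction of an invertible sheaf generated by monomials. The claim follows from (V) and the exact sequence of multiplication by $\theta$. Thus $\chi^P(\cO_X)=\chi^P(\cL)$.

Locally over $Y$, the divisor $D_\varphi$ depends only on the restriction of $\varphi$ to the inertia group. It follows that, for $g\in G$,
$$E_g=2^{d+1-r}\sum_\varphi\varphi(g)D_\varphi$$
is a Cartier divisor. Fourier inversion gives $2^{d+1}D_\varphi=\sum_g\varphi(g)E_g$.

All tensor products below are over $\cO_{Y'}[G]$. The pairing $(a,b)\mapsto\sum_g{\rm Tr}(a\cdot gb)g$ identifies $\cL^{2}$ with the ideal which is trivial outside $\Sigma$ and has components $\cO(-D_\varphi)$. Hence $\cL^{2^{d+2}}\simeq\bigotimes_g\cM_g$, where $\cM_g$ is the fractional ideal which is trivial outside $\Sigma$ and has components $\cO(-\varphi(g)E_g)$. Note that $\cM_g$ is extended from $\cO_{Y'}[\langle g\rangle]$.

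The projective scheme $Y'\times\Spec(\Z[G])$ has dimension $d+1$. So a product of $d+2$ elements of rank zero vanishes in its $K_0$ ([FL], Chapter V, Section 3). Expand $\prod_g(1+([\cM_g^j]-1))$. We find that $\chi^P(\cL^{2^{d+2}j})$ is a sum of classes induced from subgroups of rank at most $d+1$. It is therefore killed by a positive integer $h$ which depends only on $d$. For the same reason
$$\chi^P(\cL^m)=\sum_{i=0}^{d+1}\binom mi x_i$$
for certain classes $x_i$. Take $m=2^{d+2}j$ for $0\leq j\leq d+1$. The resulting matrix of binomial coefficients has a non-zero determinant $h'$, which depends only on $d$. Then $hh'$ kills every $x_i$, and so kills $\chi^P(\cO_X)$. \qed

\section{Lattice points and modular units}

For $e\geq2$ let $R_e$ be the quotient of the additive group of $\Z[\psi]/(\psi^e-1)$ by the subgroup generated by $1$ and $1+\psi+\dots+\psi^{e-1}$. For positive integers $a_1,\dots,a_r$ and $b$ we define
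$$\beta_e(a_1,\dots,a_r;b)=\sum\psi^k\in R_e,$$
where the sum runs over the tuples $(u_1,\dots,u_r,k)$ of non-negative integers with
\begin{equation}\label{simplex}
\frac{u_1}{a_1}+\dots+\frac{u_r}{a_r}+\frac k{eb}<1.
\end{equation}
For instance $\beta_e(a;1)=-\sum_{0\leq k<e}\lfloor ak/e\rfloor\psi^k$ is essentially a Stickelberger element. The sums with $r=2$ and $r=3$ generate much more.

\begin{prop}\label{span}
i) The subgroup of $R_e$ generated by the $\beta_e(c,b;b)$, with $c$ prime to $eb$, contains $\psi^k+\psi^{-k}$ for every $k$.

\noindent ii) The elements $\beta_e(a_1,a_2,a_3;b)$ generate $R_e$.
\end{prop}

We argue by duality. A homomorphism from $R_e$ to an abelian group is the same as a function $\phi$ on $\Z/e\Z$ with $\phi(0)=0$ and $\sum_k\phi(k)=0$. For $x\geq0$ put
$$F(x)=\sum_{0\leq k<ex}\phi(k).$$
This function has period $1$, and we extend it periodically to ${\bf R}$. Summing first over $k$ gives
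\begin{equation}\label{F}
\phi(\beta_e(a_1,\dots,a_r;b))=\sum_uF\Big(b-b\sum_i\frac{u_i}{a_i}\Big),
\end{equation}
where $u$ runs over the tuples of non-negative integers with $\sum u_i/a_i<1$.

The idea for $i)$ is that these sums control the multiplier of a root of a modular unit. The use of bounded denominators at the end of the proof is due to Kubert and Lang ([KL], Chapter 4); see also [St] for the periods of Eisenstein series.

\begin{proof}[Proof of i)]
As $R_e$ is free, each homomorphism to $\Q/\Z$ lifts to $\Q$. So let $\phi:R_e\to\Q$ take integer values on the given elements. We must show that $\phi(k)+\phi(-k)$ is an integer for all $k$. Choose $N\geq 1$ with $N\phi$ integral, and put $M=12eN$. We write $\{x\}$ for the fractional part of $x$. We put $\saw x=\{x\}-\frac12$ if $x\notin\Z$, and $\saw x=0$ if $x\in\Z$.

\medskip
{\it Step 1.} For $c$ prime to $e$ and $h$ prime to $c$, set
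$$S_c(h)=c\sum_{t=1}^{c-1}\{ht/c\}F(t/c).$$
Take $b>0$ with $bh\equiv1$ modulo $c$. Putting $t=c-u_1$ in (\ref{F}), we obtain
$$\phi(\beta_e(c,b;b))=\sum_{t=1}^{c-1}\lceil bt/c\rceil F(bt/c)=\frac{bS_c(h)+S_c(-1)}c,$$
because $\lceil x\rceil=x+\{-x\}$. Comparing $b$ with $b+c$ shows that $S_c(h)\in\Z$.

\medskip
{\it Step 2.} For $\tau$ in the upper half plane put $q=\exp(2\pi i\tau)$ and
$$U(\tau)=2\pi i\kappa\tau+\sum_{m\geq1}(\phi(m)+\phi(-m))\log(1-q^m),\qquad\kappa=\frac e2\sum_{k=1}^{e-1}\phi(k)B_2(k/e),$$
where $B_2(x)=x^2-x+\frac16$. Note that $M\kappa\in\Z$. In terms of the Siegel functions of [KL], Chapter 2, we have
$$\exp(MU(\tau))=\prod_{k=1}^{e-1}g_{(k/e,0)}(e\tau)^{M\phi(k)}.$$
Each $g_{(k/e,0)}(e\tau)^{12e}$ is a modular unit for $\Gamma_1(e)$, and its order at the cusp $0$ is independent of $k$. Hence there is a homomorphism $\Psi:\Gamma_1(e)\to M^{-1}\Z$ with
$$U(\gamma\tau)-U(\tau)=2\pi i\Psi(\gamma).$$
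Since $\sum\phi(k)=0$, the unit $\exp(MU)$ has neither a zero nor a pole at the cusp $0$. So $U$ has a finite limit at each cusp $\gamma0$. As $U$ is real on the imaginary axis, $2\pi\Psi(\gamma)={\rm Im}\,U(\gamma0)$.

\medskip
{\it Step 3.} We show that $\Psi(\gamma)\in\Z$ for $\gamma\in\Gamma(M)$. This holds for the translation by $M$, where the value is $M\kappa$. Multiplying $\gamma$ on the right by a power of this translation, we may suppose that its second column $(a,c)$ has $c>0$. Then $\gamma0=a/c$, with $a\equiv0$ and $c\equiv1$ modulo $M$.

Put $\xi=\exp(2\pi ia/c)$. Let $h_m=0$ if $c$ divides $m$, and otherwise let
$$h_m(x)=(\phi(m)+\phi(-m))\arg(1-\xi^m\exp(-x)).$$
These functions are smooth on $[0,\infty)$, and they and their derivatives decay exponentially. They depend only on $m$ modulo $ce$. They satisfy $h_{-m}=-h_m$ and $h_m(0)=\pi(\phi(m)+\phi(-m))\saw{am/c}$. We have
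$${\rm Im}\,U\Big(\frac ac+\frac{i\varepsilon}{2\pi}\Big)=\frac{2\pi\kappa a}c+\sum_{m\geq1}h_m(m\varepsilon).$$
For $0<j<ce$ the Euler--Maclaurin formula gives
$$\sum_{m\geq1,\ m\equiv j\ (ce)}h_m(m\varepsilon)=\frac1{ce\varepsilon}\int_0^\infty h_j(x)\,dx-\saw{j/ce}\,h_j(0)+O(\varepsilon).$$
The integrals cancel in the sum over $j$. Letting $\varepsilon\to0$, we obtain
$$\Psi(\gamma)=\frac{\kappa a}c-\sum_{j\bmod ce}\phi(j)\saw{j/ce}\saw{aj/c}.$$
Write $j=ck-et$ with $0\leq k<e$ and $0\leq t<c$. Then $\phi(j)=\phi(k)$, because $c\equiv1$ modulo $e$. For $k\neq0$, the value $\saw{k/e-t/c}$ equals $k/e-t/c-\frac12$, increased by $1$ when $t/c>k/e$. Hence $\sum_k\phi(k)\saw{k/e-t/c}$ differs from $F(t/c)$ by a constant. Since $\sum_t\saw{aet/c}=0$, it follows that
$$\Psi(\gamma)=\frac{\kappa a}c+\sum_{t=1}^{c-1}\saw{aet/c}F(t/c)=\frac{\kappa a+S_c(ae)}c-\frac12\sum_{t=1}^{c-1}F(t/c).$$
The last sum equals $\frac{c-1}e\sum_{k=1}^{e-1}(e-k)\phi(k)$, which is an even integer. By Step 1 we deduce that $c\Psi(\gamma)\in\Z$. As $M\Psi(\gamma)\in\Z$ and $c\equiv1$ modulo $M$, we conclude that $\Psi(\gamma)\in\Z$.

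\medskip
{\it Step 4.} Thus $\exp U=q^\kappa w(q)$ is a modular unit for $\Gamma(M)$, where
$$w(q)=\prod_{m\geq1}(1-q^m)^{\phi(m)+\phi(-m)}\in1+q\Q[[q]].$$
Its product with a high power of the discriminant $\Delta$ is a cusp form on a congruence subgroup with rational coefficients. These coefficients have bounded denominators ([Sh], Theorem 3.52), and hence so do those of $w$. Now $w^N\in1+q\Z[[q]]$, so Gauss's lemma gives $w\in\Z[[q]]$. If the exponents in the product are integers for all $m<m_0$, we may divide by the corresponding factors. The coefficient of $q^{m_0}$ then shows that $\phi(m_0)+\phi(-m_0)\in\Z$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of ii)]
Let $\phi:R_e\to\Q/\Z$ vanish on all the $\beta_e(a_1,a_2,a_3;b)$. We must show that $\phi=0$. Put $m=2e$, and define $\phi'(j)=F(j/m)$ for $j\in\Z/m\Z$. Then $\phi'(0)=0$, and by (\ref{F}) we have $\sum_j\phi'(j)=\phi(\beta_e(m,1,1;1))=0$. So $\phi'$ is a homomorphism on $R_m$.

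Let $c$ be prime to $mb$. Choose $\alpha>0$ divisible by $c$ and congruent to $-1$ modulo $m$. Then
$$\alpha b\Big(1-\frac{u_1}c-\frac{u_2}b-\frac{u_3}{mb}\Big)\equiv\frac{u_3}m\ \bmod\Z,$$
and (\ref{F}) gives
$$\phi'(\beta_m(c,b;b))=\phi(\beta_e(c,b,mb;\alpha b))=0.$$
By $i)$, applied with $m$ in place of $e$, we have $F(x)+F(-x)=0$ for all $x\in\frac1{2e}\Z$.

Let $F_k$ be the constant value of $F$ on the interval $(k/e,(k+1)/e]$. Taking $x=(2k+1)/2e$ gives $F_k+F_{-k-1}=0$. Taking $x=k/e$ gives $F_{k-1}+F_{-k-1}=0$. Hence $\phi(k)=F_k-F_{k-1}=0$.
\end{proof}

\section{Construction of surfaces and threefolds}

\subsection{Cyclic groups}

Let $C$ be a cyclic subgroup of $G$ of order $e\geq2$. Let $k$ be a finite field, of characteristic $p\nmid n$, with a faithful character $\psi:C\to k^\times$. We write $k(\psi^j)$ for the corresponding one-dimensional $C$-modules. The sum of their classes in $\Cl(\Z[C])$ is $[k[C]]=0$. The class of the trivial module also vanishes, since $\F_p=\Z[C]/(1+g+\dots+g^{p-1})$ for a generator $g$ of $C$. So there is a homomorphism
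$$\partial_{C,k,\psi}:R_e\to\Cl(\Z[G]),\qquad\psi^j\mapsto\Ind_C^G[k(\psi^j)].$$
It sends $\psi^j$ and $\psi^{-j}$ to conjugate classes. Such classes also arise from ambiguous ideals in number fields, for which see [B]. We claim no novelty for the next lemma.

\begin{lemma}\label{gen}
The images of the maps $\partial_{C,k,\psi}$ generate $\Cl^{\rm cyc}(\Z[G])$.
\end{lemma}

\begin{proof}
Put $K=\Q(\zeta_e)$. The group $\Cl(\cO_K[C])$ is generated by the classes of simple modules of order prime to $n$, and these have the form $k(\psi^j)$. So it suffices to show that the norm $\Cl(\cO_K[C])\to\Cl(\Z[C])$ is surjective. By class field theory its cokernel is a quotient of
$$\prod_{m|e}{\rm Gal}(K/\Q(\zeta_m))$$
in which the Artin symbols of all the groups $\Z_l[C]^\times$ vanish. We show that these symbols generate the product.

Write ${\rm Gal}(K/\Q)$ as the product of the groups $(\Z/l^r\Z)^\times$, where $l^r$ runs over the exact prime power divisors of $e$. The symbol of a unit of $\Z_l\otimes\Z[\zeta_m]$ lies in the factor at $l$, where it is the inverse of the norm to $\Z_l$. The ring $\Z_l[C]$ is a product of rings $O[\langle g\rangle]$, with $O$ unramified over $\Z_l$ and $g$ of order $l^r$. For $0\leq i\leq r$ let $N_i:O[\langle g\rangle]^\times\to\Z_l^\times$ be the map $g\mapsto\zeta_{l^i}$ followed by the norm. We need the map
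$$(N_0,\dots,N_r):O[\langle g\rangle]^\times\to\Z_l^\times\times\prod_{i=1}^r(1+l^i\Z_l)$$
to be surjective.

Clearly $N_0$ is surjective. For $i\geq1$ the units congruent to $1$ modulo $g^{l^{i-1}}-1$ are killed by $N_0,\dots,N_{i-1}$. They map onto $1+(\zeta_l-1)O[\zeta_{l^i}]$, and the unramified norm maps this group onto $1+(\zeta_l-1)\Z_l[\zeta_{l^i}]$. The norms of the latter group fill $1+l^i\Z_l$. Indeed a topological generator is the norm of $1+l$ if $l$ is odd, and the norm of $1+2\sqrt{-1}$ if $l=2$ and $i\geq2$; the case $l^i=2$ is trivial. Surjectivity follows by triangularity.
\end{proof}

\subsection{Monomial ideals}

\begin{lemma}\label{mono}
Let $Z$ be an arithmetic variety of relative dimension $r\geq1$ with a domestic action of $G$. Let $z$ be a closed point with residue field $k$, whose decomposition and inertia groups both equal $C$, and whose cotangent space is $1^{\oplus r}\oplus\psi$. Let $a_1,\dots,a_r,b$ be positive integers. Then there is an equivariant blow-up $\tilde Z\to Z$, centred on the orbit of $z$ and with $\tilde Z$ regular, and there is an effective invariant divisor $E$ above this orbit, such that the inertia groups act trivially on the fibres of $\cO(-E)$ and
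$$\chi^P(\cO_E)=\partial_{C,k,\psi}(\beta_e(a_1,\dots,a_r;b)).$$
\end{lemma}

\begin{proof}
By (\ref{cohen}) we can write $\widehat\cO_z=\Lambda[[x_1,\dots,x_r,t]]/(\theta)$, where $C$ fixes the $x_i$ and acts on $t$ by $\psi$. The ideal $J=(x_1^{a_1},\dots,x_r^{a_r},t^{eb})$ is generated by invariant monomials. Its normalised blow-up corresponds to the star subdivision of the positive orthant along an interior ray. Refine this to a regular fan by further star subdivisions along interior rays. Let $\mathcal V$ be the resulting modification of $\Spec(\Lambda[[x,t]])$. It is the blow-up of a monomial ideal $J'$ supported on $x=t=0$, and the fibre over $x=t=0$ is a union of toric divisors smooth over $\Lambda$.

On each of these divisors $\theta$ restricts to $p$. So the hypersurface $\theta=0$ in $\mathcal V$ is regular, and it is the blow-up of $J'\widehat\cO_z$. This ideal is $C$-stable and of finite colength. Together with its $G$-translates it therefore defines the blow-up $\tilde Z$ of $Z$. In the same way $J$ and its translates define $E$. Above $z$ the sheaf $\cO(-E)$ is locally generated by $C$-invariant functions, so the inertia groups act trivially on its fibres.

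Write $J\cO_{\mathcal V}=\cO(-\mathcal D)$. The monomial sections of this sheaf are those in the Newton polyhedron of $J$. By (V), the complex ${\bf R}\Gamma(\cO_{\mathcal D})$ is therefore the free $\Lambda$-module on the monomials $x^ut^j$ for which $(u,j)$ satisfies (\ref{simplex}). The cohomology of the part of $E$ above $z$ is the cone of $\theta$ on this module. On the graded pieces of the filtration by degree, $\theta$ acts as $p$. So each monomial $x^ut^j$ contributes $[k(\psi^j)]$. Inducing to $G$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Put $y=x+\bar x$ if $d=1$, and $y=x$ if $d=2$. By Lemma \ref{gen} and Proposition \ref{span}, $y$ lies in the subgroup generated by the classes $\partial_{C,k,\psi}(\beta_e(a_1,\dots,a_{d+1};b))$. These have finite order. So, allowing repetitions, we can write
$$y=\sum_{i=1}^s\partial_{C_i,k_i,\psi_i}(\beta_i),$$
where each $\beta_i$ is one of these lattice point sums.

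Let $F_i$ be the unramified local field with residue field $k_i$, of characteristic $p_i$, and let $L_i$ be obtained by adjoining a $|C_i|$-th root of $p_i$. Identify ${\rm Gal}(L_i/F_i)$ with $C_i$ so that its cotangent character is $\psi_i$. Apply Lemma \ref{curve} with $\Gamma=G$ and with $T$ the set of primes dividing $n$. We obtain a surface $B$ with a domestic action. Choose distinct closed points as in part $iii)$ of that lemma, one for each $i$. The closure of the fibre over the $i$-th point is a $G$-stable curve in $B_{\Z_{p_i}}$, whose normalisation is induced from the $C_i$-scheme $\Spec(\cO_{L_i})$.

By blowing up orbits of closed points of $B$ we make these curves regular and disjoint. The closed point $b_i$ of $\Spec(\cO_{L_i})$ then has residue field $k_i$, and its decomposition and inertia groups are $C_i$. Its cotangent space in $B$ is $\psi_i\oplus\psi_i^a$ for some $a\geq0$, the second summand being conormal to the curve. Blowing up the orbit of $b_i$ and passing to the strict transform of the curve replaces $a$ by $a-1$. So we may suppose that $a=0$.

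Now apply Lemma \ref{mono} to $B\times\PP^d$, with the trivial action on $\PP^d$, at the points $(b_i,(1:0:\dots:0))$. These lie in distinct orbits. We obtain an arithmetic variety $Z$ of relative dimension $d+1$, and a divisor $E$ on it, with
$$\chi^P(\cO_Z)-\chi^P(\cO_Z(-E))=\chi^P(\cO_E)=y.$$
Proposition \ref{hyp} shows that $y\in\cR_d(G)$. \qed

\section{The class $\chi^P(\cO_X)$ of a surface}

\subsection{Resolvent divisors}

The upper bounds in Theorem \ref{C} come from Stickelberger's theorem, by an adaptation of the argument with resolvent divisors in Section 5 of [CNT].

\begin{prop}\label{upper}
Let a cyclic group $G$ act domestically on an arithmetic variety $X$ of relative dimension $1$. Let $\varphi$ be a character of $G$ of order $e$, put $K=\Q(\zeta_e)$, and let $x\in\Cl(\cO_K)$ be the image of $\chi^P(\cO_X)$ under $\varphi$. Then $\bar x=x$. If $e$ is odd, then $x=y+\bar y$ for some $y\in\Cl(\cO_K)$.
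\end{prop}

\begin{proof}
We may suppose that $e>2$. Let $Y$ be a resolution of $X/G$ which is an isomorphism outside $\Sigma$, and let $\pi:X'\to Y$ be its normalisation in the function field of $X$. The normal surface $X'$ is proper and birational over the regular surface $X$. So the two structure sheaves have the same cohomology ([L1], Section 1). The map $\pi$ is flat and tame, and so $\pi_*\cO_{X'}$ is an invertible $\cO_Y[G]$-module. Extension of scalars by $\varphi$ gives the resolvent sheaf $\cL$ on $V=Y\otimes\cO_K$. As in Section 3 of [CNT], we have
$$\cL^e\simeq\cO(-D),\qquad\bar\cL\simeq\cL^{-1}(-R),\qquad\bar D=eR-D.$$
Here $D=\sum u_vv$, with $0\leq u_v<e$, is $e$ times the resolvent divisor. It lies above $\Sigma$, and its reduced support $R$ comes from $Y$.

For an invertible sheaf $\mathcal N$ on $V$ let $\lambda(\mathcal N)\in\Cl(\cO_K)$ be the class of ${\bf R}\Gamma(V,\mathcal N)$, normalised so that the module $\cO_K/\p$ has the class of the ideal $\p$. Thus $x=\lambda(\cL)$, and $\lambda$ vanishes on sheaves which come from $Y$. The pairing
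$$\langle\mathcal N,\mathcal N'\rangle=\lambda(\mathcal N\otimes\mathcal N')-\lambda(\mathcal N)-\lambda(\mathcal N')$$
is biadditive, being the class of the Deligne pairing [D]. Let $\omega$ be the dualising sheaf of $Y$. By duality,
$$\bar x=\lambda(\cL^{-1}(-R))=\lambda(\cL\otimes\omega(R))=x+\langle\cL,\omega(R)\rangle.$$

We claim that $\langle\cL,H\rangle=0$ for every $H\in{\rm Pic}(Y)$. By (P), $H$ is represented by a difference of two effective divisors, each of which meets the reduced fibres above $\Sigma$ transversally at smooth points. Let $S$ be a component of one of them. If $S$ is vertical, it lies outside $\Sigma$. There $\cL$ is torsion, so the pairing is zero. If $S$ is horizontal, with normalisation $\tilde S$, then $\langle\cL,\cO(S)\rangle$ is the norm of the restriction of $\cL$ to $\tilde S$. This is the image under $\varphi$ of the class of the ring of functions on $X'\times_Y\tilde S$. By transversality and Abhyankar's lemma, that ring is the maximal order of a tame abelian Galois algebra. Its class vanishes by [T1]. This proves the claim, and hence $\bar x=x$.

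Now let $e$ be odd. From $\lambda(\cL^e)=ex+\binom e2\langle\cL,\cL\rangle$ we get
$$ex=\lambda(\cO(-D))+\frac{e-1}2\langle\cL,\cO(D)\rangle.$$
Let $D_\p$ and $R_\p$ be the parts of $D$ and $R$ above $\p$. By the adjunction formula, $ex$ is the class of the ideal $\mathfrak b=\prod\p^{b_\p}$, where the integers $b_\p$ are given by
$$2b_\p=D_\p^2/e+\omega\cdot D_\p.$$
Using $\bar D=eR-D$ we find that
$$b_\p-b_{\bar\p}=\omega(R)\cdot D_\p-\frac e2\,\omega(R)\cdot R_\p.$$
The last term is an integer which depends only on the rational prime below $\p$. So its contribution to $\mathfrak b/\bar{\mathfrak b}$ is generated by a rational number.

For the first term, take a component of $R$ on $Y$, with field of constants $k_0$. The sheaf $\omega(R)$ has the same degree $m$ on all its geometric components. The cotangent character identifies its inertia group with a group of roots of unity in $k_0$. Composing $\varphi$ with the power map from $k_0^\times$ onto this group gives a non-trivial character of $k_0^\times$. Let $g$ be the Gauss sum of the inverse character. By Stickelberger's factorisation ([W], Section 6.2), the valuation of $g^e\in K$ at $\p$ is the sum of the multiplicities in $D_\p$ of the geometric components in question. So our component contributes the ideal generated by $g^{em}$.

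Since $g\bar g=|k_0|$, it follows that $\mathfrak b/\bar{\mathfrak b}=(\alpha)$ with $\alpha\bar\alpha$ a positive rational number. This number generates the unit ideal, and so equals $1$. By Hilbert's Theorem 90 we have $\alpha=\delta/\bar\delta$, and the ideal $\delta^{-1}\mathfrak b$ is stable under conjugation. A finite prime ramifies in $K/K^+$ only when $e$ is a prime power, and then the prime of $K$ is principal. So $ex$ comes from the class group of the maximal real subfield $K^+$. The norm onto that class group is surjective ([W], Theorem 10.1), so $ex$ has the form $y+\bar y$. So does $2x=x+\bar x$, and hence so does $x$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

In both parts, Theorem \ref{B} shows that the image of $\cR_1(G)$ contains the stated group. For cyclic $G$ the group $\Cl(\mathfrak M)$ is the product of the class groups of the fields $\Q(\varphi)$, so $i)$ follows from Proposition \ref{upper}.

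In general, up to $2$-torsion, $\Cl(\mathfrak M)$ is the product of the class groups of the fields $K=\Q(\eta)$. Here $\eta$ runs over the irreducible characters up to Galois conjugacy, and the involution acts by complex conjugation. By Artin induction, $n\eta$ is an integral combination of characters $\Ind_C^G({\rm Tr}_{K(\varphi)/K}\varphi)$, with $C$ cyclic and $\varphi$ a linear character of $C$. By the Hom-description, $n$ times the $\eta$-component of $\chi^P(\cO_X)$ is the same combination of the norms, from $K(\varphi)$ to $K$, of the classes of Proposition \ref{upper} for the pairs $(C,\varphi)$. These are fixed by conjugation, which proves $ii)$. \qed

\subsection{Groups of prime order}

Let $G$ have odd prime order $l$. Every tame action of $G$ is domestic, and $\Cl(\Z[G])=\Cl(\mathfrak M)=\Cl(\Z[\zeta_l])$ by Rim's theorem. By Theorem \ref{C}, $\cR_1(G)$ consists of the classes $x+\bar x$. These form a copy of the class group of the maximal real subfield ([W], Theorems 4.14 and 10.1). The case $d\geq2$ is given by Theorem \ref{B}. Since $h_l=1$ exactly when $l\leq19$ ([W], Theorem 11.1), this proves Corollary \ref{D}.

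We end with some examples. Miller [Mi] has shown that $h_l^+=1$ for $l\leq151$. So for $23\leq l\leq151$ the structure sheaf has a NIB for every tame action of $G$ on an arithmetic surface, but not for every tame action on an arithmetic threefold. For $l=23$ there are three classes, of which surfaces realise one and threefolds realise all three. For $l=401$ the field $\Q(\sqrt l)$ has class number $5$. Surfaces then realise at least five classes, among which is the non-trivial class of the modular cover found in [CNT].

\end{document}
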